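# Intermediate boundary conditions on perturbed domains: all critical exponents and a characterization of spectral stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study elliptic operators of order $2m$ with energy space $H^m\cap H^k_0$, $1\le k<m$, on varying domains. For the polyharmonic operator and the boundary $x_N=\varepsilon^\alpha b(\bar x/\varepsilon)$ we determine the limit problem for all $m$, $k$ and $\alpha>0$. There are exactly $m-k$ critical exponents, $\alpha=(m-k+\frac12)/p$ with $p=1,\dots,m-k$, and we compute the strange term at each of them. For arbitrary uniformly Lipschitz perturbations of a $C^m$ domain we prove that the spectrum is stable if and only if the boundaries converge in $H^{m-k+1/2}$ outside sets of vanishing capacity.

## 1. Introduction

Throughout, $N=d+1\ge2$, $x=(\bar x,t)\in\mathbb R^d\times\mathbb R$, $1\le k<m$, and
$$r=m-k,\qquad s=m-k+\tfrac12 .$$
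For a bounded Lipschitz open set $G$ put
$$V(G)=H^m(G)\cap H^k_0(G),\qquad Q_G(u)=\int_G |D^mu|^2+u^2 , \tag{1.1}$$
where $|D^mu|$ is the Frobenius norm of the tensor of derivatives of order $m$. We also consider the more general forms
$$Q_G(u)=\int_G \mathcal A(x)D^mu:D^mu+u^2, \tag{1.2}$$
with $\mathcal A$ measurable, bounded, symmetric and uniformly positive definite on $\mathbb R^N$.

The *resolvent* of such a form is the operator on $L^2(\mathbb R^N)$ that restricts a datum to $G$, applies the inverse of the associated self-adjoint operator, and extends the result by zero. Norm convergence of resolvents implies convergence of all eigenvalues and spectral projections. It also implies the compact convergence used in [AL, FL, F].

### 1.1. Known results

For the boundary $t=\varepsilon^\alpha b(\bar x/\varepsilon)$ with $b$ periodic, the best results I know of are the following.

* For $k=m-1$ there is a trichotomy: stability for $\alpha>3/2$, a strange term for $\alpha=3/2$, and Dirichlet conditions for $\alpha<3/2$. This is due to Arrieta and Lamberti [AL] for $m=2$, to Arrieta, Ferraresso and Lamberti [AFL] for $m=3$, and to Ferraresso and Lamberti [FL, Theorem 7] for all $m$.
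* For general $k$, [FL, Theorem 4] proves stability for $\alpha>s$. An analysis of the remaining range for arbitrary $m,k$ is described there as "almost prohibitive".
* For $(m,k)=(3,1)$, Ferraresso [F, Theorem 1] finds a strange term for $\alpha=5/2$, one additional essential boundary condition for $3/2<\alpha<5/2$, and Dirichlet conditions for $\alpha\le1$. The range $1<\alpha\le3/2$ is left open.

For general perturbations $g+h_n$ of a boundary graph $g$, with $g,h_n\in C^m$, [FL, Theorem 2] improves [AL, Lemma 6.2]. It gives the following *sufficient* condition for stability: there are $\kappa_n\to0$ with $\kappa_n>\|h_n\|_\infty$ and
$$\|D^\beta h_n\|_\infty=o\big(\kappa_n^{\,s-|\beta|}\big)\qquad(|\beta|\le m). \tag{1.3}$$
See [FL2] for a recent account of the related Babuška paradox.

### 1.2. The complete classification

Let $W\subset\mathbb R^d$ be a bounded Lipschitz domain and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $b\in C^m(\mathbb T^d)$ be non-negative and non-constant. Let $\varepsilon\to0$ along a sequence, and let $\delta=\delta_\varepsilon>0$ tend to $0$. Put
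$$g_\varepsilon(\bar x)=\delta\, b(\bar x/\varepsilon),\qquad \Omega_\varepsilon=\{\bar x\in W,\ -1<t<g_\varepsilon(\bar x)\},$$
$$\Omega=W\times(-1,0),\qquad \Gamma=W\times\{0\}.$$
For $k\le j\le m$ let
$$V_j=\{u\in V(\Omega):\ \partial_t^lu=0\text{ on }\Gamma\text{ for }0\le l<j\}.$$
Thus $V_k=V(\Omega)$, and $V_m$ carries Dirichlet conditions on $\Gamma$.

Define an integer matrix $(\mathsf B_{ij})_{0\le i,j\le m-1}$ and a number $c_{m,k}$ by
$$\sum_{i,j}\mathsf B_{ij}X^iY^j=\frac{(1+XY)^m-(1-X)^m(1-Y)^m}{X+Y},\qquad c_{m,k}=\frac{\det(\mathsf B_{ij})_{i,j\ge k-1}}{\det(\mathsf B_{ij})_{i,j\ge k}}. \tag{1.4}$$
Lemma 2 shows that $\mathsf B$ is positive definite, so $c_{m,k}>0$. Write $[\psi]_s^2=\sum_{n\in\mathbb Z^d}|2\pi n|^{2s}|\hat\psi(n)|^2$, and set
$$K_p=\frac{c_{m,k}}{(p!)^2}\,\min\big\{[q(b)]_s^2:\ q\text{ a monic real polynomial of degree }p\big\}. \tag{1.5}$$
The range of $b$ is a non-degenerate interval, so $1,b,\dots,b^p$ are linearly independent. Hence the minimum is attained and $K_p>0$.

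**Theorem A.** *Let $Q$ be given by (1.1), and put $\tau_i=\delta^i\varepsilon^{-s}$ for $0\le i\le r$. The resolvent of $Q_{\Omega_\varepsilon}$ on $V(\Omega_\varepsilon)$ converges in norm to the resolvent of the following form.*

*(a) If $1\le p\le r$, $\tau_{p-1}\to\infty$ and $\tau_p\to\tau\in[0,\infty)$, the limit form is*
$$Q_\Omega(u)+\tau^2K_p\int_\Gamma|\partial_t^{\,j}u|^2\,d\bar x\quad\text{on }V_j,\qquad j=k+p-1 .$$

*(b) If $\tau_r\to\infty$, the limit form is $Q_\Omega$ on $V_m$.*

Since $\tau_0\to\infty$, every sequence $(\varepsilon,\delta)\to(0,0)$ has a subsequence covered by the theorem. For $\delta=\varepsilon^\alpha$ the result reads as follows.

| Range of $\alpha$ | Limit space | Additional energy |
|---|---|---|
| $\alpha>s$ | $V_k$ | none |
| $\alpha=s/p$, $\ 1\le p\le r$ | $V_{k+p-1}$ | $K_p\int_\Gamma(\partial_t^{k+p-1}u)^2$ |
| $s/(p+1)<\alpha<s/p$, $\ 1\le p<r$ | $V_{k+p}$ | none |
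| $0<\alpha<1+\frac1{2r}$ | $V_m$ | none |

In particular:

* The stability threshold $m-k+\frac12$ of [FL] is sharp for all $m,k$.
* The open range in [F] is settled. For $(m,k)=(3,1)$ the second critical exponent is $\alpha=5/4$. The limit conditions on $\Gamma$ at this exponent are $u=\partial_tu=0$ and $\partial_t^3u+K_2\partial_t^2u=0$. Since $c_{3,1}=28/15$, we have $K_2=\frac7{15}\min_{c\in\mathbb R}[b^2-cb]_{5/2}^2$.
* For $k=m-1$ we recover [FL, Theorem 7], with its constant in closed form: $K=\frac{m(m-1)(m+7)}{12}[b]_{3/2}^2$.

### 1.3. A necessary and sufficient condition for stability

Now let $\Omega,\Omega_n\subset\mathbb R^N$ be bounded open sets. A *chart* is a cylinder $Z=B\times(-T,T)$ in some Cartesian coordinates, where $B\subset\mathbb R^d$ is an open ball or box. We assume:

**(L)** Finitely many charts cover $\partial\Omega$, and $\Omega_n$ coincides with $\Omega$ outside their union. In each chart,
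$$\Omega\cap Z=\{x\in Z:t<g(\bar x)\},\qquad \Omega_n\cap Z=\{x\in Z:t<g(\bar x)+h_n(\bar x)\},$$
where $g\in C^m(\overline B)$, $\max|g|<T$, $\|h_n\|_\infty\to0$ and $\sup_n\operatorname{Lip}(h_n)<\infty$.

For open $O\subset\mathbb R^d$ we use the Bessel capacity of order $s-1$:
$$\operatorname{cap}(O)=\inf\{\|U\|^2_{H^{s-1}(\mathbb R^d)}:\ U\ge1\text{ a.e. on }O\}.$$

**Theorem B.** *Assume (L), and let $Q$ be any form (1.2). Let $\lambda_i(G)$ be the eigenvalues of $Q_G$ on $V(G)$, in increasing order and repeated according to multiplicity. The following are equivalent.*

*(i) $\lambda_i(\Omega_n)\to\lambda_i(\Omega)$ for every $i$.*

*(ii) The resolvent of $Q_{\Omega_n}$ on $V(\Omega_n)$ converges in norm to that of $Q_\Omega$ on $V(\Omega)$.*

*(iii) For each chart and each open $B'\Subset B$ there are continuous $f_n\in H^s(\mathbb R^d)$ such that*
$$\|f_n\|_{H^s(\mathbb R^d)}\to0\qquad\text{and}\qquad\operatorname{cap}\{\bar x\in B':h_n(\bar x)\ne f_n(\bar x)\}\to0 .$$

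*If $2(m-k)>N$, then (iii) just says that $h_n\to0$ in $H^s(B')$ for every chart and every $B'\Subset B$.*

So, under (L), stability does not depend on the coefficients, and it depends on $(m,k)$ only through $m-k$.

Condition (1.3) is a special case of (iii). It gives $\operatorname{Lip}(h_n)\to0$, and for a cut-off $\zeta\in C_c^\infty(B)$ it gives
$$\|\zeta h_n\|_{H^s}^2\le C\|\zeta h_n\|_{H^r}\|\zeta h_n\|_{H^{r+1}}=o(\kappa_n^{1/2})\,o(\kappa_n^{-1/2})\to0 .$$

Condition (iii) is strictly weaker. Consider a single bump $h=\varepsilon^\alpha\psi(\bar x/\varepsilon)$ lying in just one chart, with $0\ne\psi\in C_c^\infty$ and $\alpha\ge1$. Condition (1.3) requires $\alpha>s$. If $2r>N$, Theorem B gives stability exactly when $\alpha>s-d/2$. If $2r\le N$, it gives stability for all $\alpha\ge1$, because shrinking balls then have vanishing capacity.

### 1.4. Methods and credit

We use variational convergence in the sense of Mosco [Mo]. Rescaling the boundary layer and subtracting a polynomial are taken from [AL, FL]. We replace their unfolding by a periodization that preserves the boundary conditions exactly. We replace their pull-back operators by additive correctors.

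The proof of Theorem B adapts three classical devices: Lipschitz truncation [AcF], Whitney extension [St, Ch. VI], and Meyer's telescoping of Littlewood–Paley sums [Me].

## 2. Preliminaries

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. We use the following standard facts about a bounded Lipschitz open set $G$.

* A function $u\in H^k(G)$ lies in $H^k_0(G)$ if and only if its zero extension lies in $H^k(\mathbb R^N)$. This is also equivalent to the vanishing of the traces of all derivatives of order $<k$.
* There is an extension operator that is bounded from $H^l(G)$ to $H^l(\mathbb R^N)$ for all integers $l\ge0$ [St, Ch. VI, Theorem 5]. Moreover $\|u\|_{H^m(G)}\le C(\|D^mu\|_{L^2(G)}+\|u\|_{L^2(G)})$ [AdF, Theorem 5.2]. The constants in both statements are uniform for uniformly Lipschitz families.

Convergence in $L^2(\mathbb R^N)$ always refers to zero extensions.

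**Lemma 1.** *Let $\mathfrak q_n,\mathfrak q$ be closed quadratic forms, bounded below by $\|\cdot\|_{L^2}^2$, whose domains embed compactly in $L^2(\mathbb R^N)$. Let $R_n,R$ be their resolvents. Assume:*

*(M1) If $\mathfrak q_n(u_n)$ is bounded along a subsequence, then along a further subsequence $u_n\to u$ in $L^2$, with $u\in\operatorname{dom}\mathfrak q$ and $\mathfrak q(u)\le\liminf\mathfrak q_n(u_n)$.*

*(M2) For every $v$ in a form-dense subspace of $\operatorname{dom}\mathfrak q$ and every $\vartheta>0$, there are $v_n\to v$ in $L^2$ with $\limsup\mathfrak q_n(v_n)\le\mathfrak q(v)+\vartheta$.*

*Then $\|R_n-R\|\to0$.*

*Proof.* Let $f_n\rightharpoonup f$ in $L^2$ along a subsequence. The function $u_n=R_nf_n$ minimizes $\mathfrak q_n(v)-2(f_n,v)$ and has bounded energy. By (M2), any limit $u$ given by (M1) satisfies
$$\mathfrak q(u)-2(f,u)\le\mathfrak q(v)-2(f,v)$$
for a dense set of $v$. Hence $u=Rf$, and so $R_nf_n\to Rf$. Since $R$ is compact, $(R_n-R)f_n\to0$. Weak compactness of the unit ball of $L^2$ finishes the proof. ∎

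## 3. The cell problem

For $f\in H^m(-\infty,0)$ put $E(f)=\sum_{l=0}^m\binom ml\int_{-\infty}^0|f^{(l)}|^2\,dz$.

**Lemma 2.** *The matrix $\mathsf B$ is positive definite, and*
$$c_{m,k}=\min\{E(f):\ f^{(l)}(0)=0\text{ for }l<k-1,\ f^{(k-1)}(0)=1\}.$$
*The minimum is attained by a function $f_*$ of the form $e^z$ times a polynomial.*

*Proof.* Multiply the first identity in (1.4) by $X+Y$ and replace each monomial $X^iY^j$ by $f^{(i)}f^{(j)}$. For real $f$ this gives
$$\sum_l\binom ml(f^{(l)})^2-\big((1-\partial_z)^mf\big)^2=\frac d{dz}\sum_{i,j}\mathsf B_{ij}f^{(i)}f^{(j)} .$$
Therefore
$$E(f)=\|(1-\partial_z)^mf\|_{L^2}^2+\sum_{i,j}\mathsf B_{ij}f^{(i)}(0)f^{(j)}(0).$$
Every vector $(f(0),\dots,f^{(m-1)}(0))$ is attained by some $f=e^zP(z)$ with $\deg P<m$, and for this $f$ the first term vanishes. So $\mathsf B$ is positive definite. Minimizing over the free entries $f^{(k)}(0),\dots,f^{(m-1)}(0)$ gives a Schur complement, which is the quotient in (1.4). ∎

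The minimum is the same over complex-valued $f$, as one sees by taking real parts. Let $\Pi=\mathbb T^d\times(-\infty,0)$, with variables $(y,z)$, and let $\Pi^L=\mathbb T^d\times(-L,0)$.

**Lemma 3.** *Let $\psi\in C^m(\mathbb T^d)$.*

*(a) Let $w\in H^m(\Pi^L)$ for all $L$. Suppose that $\partial_z^lw(\cdot,0)$ is constant for each $l<k-1$, and that $\partial_z^{k-1}w(\cdot,0)=\psi$. Then $\int_\Pi|D^mw|^2\ge c_{m,k}[\psi]_s^2$.*

*(b) For each $\vartheta>0$ there is $\Psi\in C^m_c(\mathbb T^d\times\mathbb R)$ with $\partial_z^l\Psi(\cdot,0)=0$ for $l<k-1$, with $\partial_z^{k-1}\Psi(\cdot,0)=\psi$, and with $\int_\Pi|D^m\Psi|^2\le c_{m,k}[\psi]_s^2+\vartheta$.*

*Proof.* (a) We may assume that the integral is finite. Let $w_n(z)$ be the Fourier coefficients of $w$, and let $\xi_n=|2\pi n|$. By Parseval's identity,
$$\int_\Pi|D^mw|^2=\sum_n\sum_{l=0}^m\binom ml\xi_n^{2(m-l)}\int_{-\infty}^0|w_n^{(l)}|^2 .$$
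If $n\neq0$ and $\hat\psi(n)\ne0$, write $w_n(z)=\hat\psi(n)\xi_n^{1-k}f(\xi_nz)$. Then $f$ is admissible in Lemma 2, and the $n$-th term equals $\xi_n^{2s}|\hat\psi(n)|^2E(f)$. This proves (a).

(b) If $\psi$ is a trigonometric polynomial, take
$$\Psi=\chi(z/L)\Big(\hat\psi(0)\frac{z^{k-1}}{(k-1)!}+\sum_{n\ne0}\hat\psi(n)\xi_n^{1-k}f_*(\xi_nz)e^{2\pi in\cdot y}\Big).$$
The zero mode has energy $O(L^{-2s})$, so the total energy tends to $c_{m,k}[\psi]_s^2$ as $L\to\infty$.

In general, apply this to a Fourier partial sum $\psi'$ of $\psi$, and add $(\psi-\psi')(y)\chi(z)z^{k-1}/(k-1)!$. The added term has $H^m$ norm at most $C\|\psi-\psi'\|_{H^m}$, which can be made arbitrarily small. ∎

## 4. Proof of Theorem A

We verify (M1) and (M2). Put $\eta=\delta/\varepsilon$. In case (a) we have
$$\tau_i\to\infty\ \ (i<p),\qquad\tau_i\to0\ \ (i>p),\qquad\eta^p=\tau_p\,\varepsilon^{s-p}\to0 . \tag{4.1}$$
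In case (b) all the $\tau_i$ tend to infinity, and $\eta$ may be unbounded.

### 4.1. Compactness

Let $u_\varepsilon\in V(\Omega_\varepsilon)$ have bounded energy. Since $\Omega\subset\Omega_\varepsilon$, the sequence is bounded in $H^m(\Omega)$. For $l<m$ and almost every $\bar x$,
$$\sup_{-1<t<g_\varepsilon(\bar x)}|D^lu_\varepsilon(\bar x,t)|\le C\|D^lu_\varepsilon(\bar x,\cdot)\|_{L^2(-1,0)}+C\|D^{l+1}u_\varepsilon(\bar x,\cdot)\|_{L^2(-1,g_\varepsilon(\bar x))}.$$
Downward induction on $l$ gives $\|u_\varepsilon\|_{H^m(\Omega_\varepsilon)}\le C$. In particular the zero extensions are bounded in $H^k(\mathbb R^N)$.

Along a subsequence, therefore, $u_\varepsilon\to u$ in $L^2(\mathbb R^N)$ and weakly in $H^m(\Omega)$, with $u\in V(\Omega)$. We may also assume
$$\int_{\Omega_\varepsilon}|D^mu_\varepsilon|^2\to\int_\Omega|D^mu|^2+e,\qquad e\ge0 .$$
Apply weak lower semicontinuity on $W\times(-1,-\sigma)$ and let $\sigma\to0$. This gives, for every fixed $L$,
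$$\limsup_{\varepsilon\to0}\int_{W\times(-L\varepsilon,0)}|D^mu_\varepsilon|^2\le e . \tag{4.2}$$

### 4.2. Periodization and the additional boundary conditions

Fix $\phi\in C_c^\infty(W)$; constants may depend on $\phi$. On
$$\Pi_\varepsilon=\{(y,z)\in\mathbb T^d\times\mathbb R:\ -1/\varepsilon<z<\eta b(y)\}$$
define
$$v_\varepsilon(y,z)=\varepsilon^{d-m+1/2}\sum_{\nu\in\mathbb Z^d}(\phi u_\varepsilon)\big(\varepsilon(y+\nu),\varepsilon z\big),$$
where $\phi u_\varepsilon$ is zero for $\bar x\notin W$. Since $b$ is periodic, every summand satisfies the same boundary conditions. Hence
$$\partial_z^lv_\varepsilon(y,\eta b(y))=0\quad\text{for a.e. }y\text{ and all }l<k. \tag{4.3}$$

The Cauchy–Schwarz inequality gives
$$\Big|\varepsilon^{d+1/2}\sum_\nu\phi\, D^mu_\varepsilon\Big|^2\le\Big(\varepsilon^d\sum_\nu\phi^2\Big)\Big(\varepsilon^{d+1}\sum_\nu|D^mu_\varepsilon|^2\Big),$$
where the sums run over those $\nu$ with $\varepsilon(y+\nu)\in W$. The first factor is a Riemann sum and tends to $\|\phi\|_{L^2}^2$ uniformly in $y$.

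The other Leibniz terms of $D^m(\phi u_\varepsilon)$ are estimated in the same way. They involve only derivatives of $u_\varepsilon$ of order $<m$. By the estimate on vertical lines in §4.1, these have norm $O((L\varepsilon)^{1/2})$ in $L^2(W\times(-L\varepsilon,0))$. Integrating and using (4.2), we obtain
$$\|D^mv_\varepsilon\|_{L^2(\Pi_\varepsilon)}\le C,\qquad\limsup_{\varepsilon\to0}\int_{\Pi^L}|D^mv_\varepsilon|^2\le e\,\|\phi\|_{L^2}^2 . \tag{4.4}$$

For $l<m$ put
$$\mu_{l,\varepsilon}=\int_W\phi\,\partial_t^lu_\varepsilon(\cdot,0),\qquad \mu_l=\int_W\phi\,\partial_t^lu(\cdot,0).$$
Then $\mu_{l,\varepsilon}\to\mu_l$. Let $P_\varepsilon(z)$ be the Taylor polynomial of degree $m-1$ at $z=0$ of $\int_{\mathbb T^d}v_\varepsilon(y,z)\,dy$. Its derivatives at zero are
$$P_\varepsilon^{(l)}(0)=\varepsilon^{l-m+1/2}\mu_{l,\varepsilon}.$$

Put $w_\varepsilon=v_\varepsilon-P_\varepsilon$. Every derivative of $w_\varepsilon$ of order $<m$ has zero mean on $\mathbb T^d\times\{0\}$. For pure $z$-derivatives this holds by construction, and for the others by periodicity. By (4.4) and repeated use of Poincaré's inequality, $w_\varepsilon$ is bounded in $H^m(\Pi^L)$ for each $L$. In particular the traces $\partial_z^lw_\varepsilon(\cdot,0)$, $l<m$, are bounded in $L^2(\mathbb T^d)$.

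For $l<k$ define polynomials $\pi_{l,\varepsilon}(\xi)=P_\varepsilon^{(l)}(\eta\xi)$. By (4.3),
$$\partial_z^lw_\varepsilon(y,\eta b(y))=-\pi_{l,\varepsilon}(b(y)).$$
Expand the left side about $z=0$ by Taylor's formula, with the integral remainder containing $\partial_z^mw_\varepsilon$. In $L^2(\mathbb T^d)$, the term of degree $i$ is $O(\eta^i)$ for $1\le i\le m-1-l$, and the remainder is $O(\eta^{m-l-1/2})$ by (4.4). Thus, whatever the size of $\eta$,
$$\|\pi_{l,\varepsilon}(b)+\partial_z^lw_\varepsilon(\cdot,0)\|_{L^2(\mathbb T^d)}\le C(\eta+\eta^{m-l-1/2}). \tag{4.5}$$
For $l=k-1$ the last exponent is $s$, and
$$\pi_{k-1,\varepsilon}(\xi)=\sum_{i=0}^r\tau_i\,\mu_{k-1+i,\varepsilon}\,\frac{\xi^i}{i!}. \tag{4.6}$$

Since $b$ is continuous and non-constant, $\pi\mapsto\|\pi(b)\|_{L^2}$ is a norm on the polynomials of degree $<m$. Hence the coefficients in (4.6) are $O(1+\eta^s)$. That is,
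$$|\mu_{k-1+i,\varepsilon}|\le C\big(\tau_i^{-1}+\delta^{s-i}\big),\qquad0\le i\le r .$$
Since $s>r$, we get $\mu_{k-1+i}=0$ whenever $\tau_i\to\infty$. As $\phi$ is arbitrary, $u\in V_j$ in case (a) and $u\in V_m$ in case (b). This proves (M1) in case (b).

### 4.3. The lower bound in case (a)

Now $\eta\to0$, so by (4.5) all the $\pi_{l,\varepsilon}$ have bounded coefficients. Along a subsequence, $\pi_{l,\varepsilon}\to\pi_l$ and $w_\varepsilon\rightharpoonup w$ in every $H^m(\Pi^L)$. By (4.5),
$$\partial_z^lw(\cdot,0)=-\pi_l(b)\qquad(l<k).$$

For $l<k-1$ we have $\pi_{l,\varepsilon}'=\eta\,\pi_{l+1,\varepsilon}\to0$, so $\pi_l$ is constant. By (4.1) and (4.6), $\pi_{k-1}$ has degree at most $p$, and its coefficient of $\xi^p$ is $\tau\mu_j/p!$. Now (4.4), Lemma 3(a) and (1.5) give
$$e\,\|\phi\|_{L^2}^2\ \ge\ \int_\Pi|D^mw|^2\ \ge\ c_{m,k}[\pi_{k-1}(b)]_s^2\ \ge\ \tau^2K_p\Big(\int_W\phi\,\partial_t^ju(\cdot,0)\Big)^2 .$$
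The number $e$ does not depend on $\phi$. Taking the supremum over $\phi$ with $\|\phi\|_{L^2}=1$ gives $e\ge\tau^2K_p\int_\Gamma|\partial_t^ju|^2$. This proves (M1).

### 4.4. A dense class

The next lemma takes care of the lateral boundary. Let $X=H^m(W)\cap H^k_0(W)$.

**Lemma 4.** *For $k\le j\le m$, the functions*
$$u=u_0+\chi(t)\sum_{l=j}^{m-1}a_l(\bar x)\frac{t^l}{l!}, \tag{4.7}$$
*where $a_l\in X$ and $u_0\in V(\Omega)$ vanishes for $t$ near $0$, are dense in $V_j$.*

*Proof.* Let $I=(-1,0)$. The norm of $H^m(\Omega)$ is equivalent to that of $L^2(I;H^m(W))\cap H^m(I;L^2(W))$. To see this, extend in $\bar x$ and then in $t$, by operators bounded on both $L^2$ and $H^m$, and use the Fourier transform.

The space $X$ embeds compactly and densely in $L^2(W)$. So there is an orthonormal basis $(e_i)$ of $L^2(W)$ that is also an orthogonal basis of $X$. Any $u\in V_j$ belongs to $L^2(I;X)\cap H^m(I;L^2(W))$. The expansion
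$$u=\sum_ie_i(\bar x)f_i(t),\qquad f_i(t)=(u(\cdot,t),e_i)_{L^2(W)},$$
converges in both spaces, and hence in $H^m(\Omega)$.

Each $f_i$ lies in $H^m(I)\cap H_0^k(I)$ and satisfies $f_i^{(l)}(0)=0$ for $l<j$. The function $f_i-\chi\sum_{l=j}^{m-1}f_i^{(l)}(0)t^l/l!$ vanishes at $0$ together with its derivatives of order $<m$. It is therefore an $H^m(I)$-limit of functions that vanish near $0$ and agree with it near $-1$. ∎

### 4.5. Recovery sequences

In case (b), Lemma 4 with $j=m$ gives (M2) at once: extend $u_0$ by zero.

In case (a), let $u$ be as in (4.7), and let $q_*$ be the minimizer in (1.5). For $j\le l<m$ choose a polynomial $P_l$ with leading term $\xi^l/l!$. For $l=j$ choose it so that $P_j^{(k-1)}=q_*/p!$.

For $0\le n<k$ choose $\Psi_{l,n}\in C_c^m(\mathbb T^d\times\mathbb R)$ such that
$$\partial_z^n\Psi_{l,n}(\cdot,0)=P_l^{(n)}(b),\qquad\partial_z^{n'}\Psi_{l,n}(\cdot,0)=0\quad(n'<k,\ n'\ne n).$$
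For $(l,n)\ne(j,k-1)$ take $\Psi_{l,n}=P_l^{(n)}(b(y))\chi(z)z^n/n!$. For $(l,n)=(j,k-1)$ use Lemma 3(b), so that
$$\int_\Pi|D^m\Psi_{j,k-1}|^2\le K_p+\vartheta .$$

Define
$$F_{l,\varepsilon}(x)=\chi(t)\,\delta^lP_l(t/\delta)-\sum_{n=0}^{k-1}\delta^{l-n}\varepsilon^n\,\Psi_{l,n}\Big(\frac{\bar x}\varepsilon,\frac{t-g_\varepsilon(\bar x)}\varepsilon\Big),\qquad u_\varepsilon=u_0+\sum_{l=j}^{m-1}a_lF_{l,\varepsilon}.$$
For small $\varepsilon$, the $C^m$ function $F_{l,\varepsilon}$ vanishes near $t=-1$. By construction $\partial_t^nF_{l,\varepsilon}=0$ on the graph of $g_\varepsilon$ for $n<k$, so all its derivatives of order $<k$ vanish there. Since $a_l\in X$, it follows that $u_\varepsilon\in V(\Omega_\varepsilon)$.

The polynomials $\delta^lP_l(t/\delta)$ converge coefficientwise to $t^l/l!$. So the part of $u_\varepsilon$ that does not involve the $\Psi_{l,n}$ converges in $H^m(W\times(-1,1))$ to the function given by formula (4.7).

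For the remaining part, let $a\in H^m(W)$ and $\Psi\in C_c^m(\mathbb T^d\times\mathbb R)$, and put
$$Z_\varepsilon[a,\Psi](x)=\varepsilon^{m-1/2}a(\bar x)\,\Psi\big(\bar x/\varepsilon,\ t/\varepsilon-\eta b(\bar x/\varepsilon)\big).$$
This function is supported in $|t|\le C\varepsilon$ and tends to $0$ in $L^2$. The terms of $D^mZ_\varepsilon$ in which a derivative falls on $a$ are $O(\varepsilon)$ in $L^2$. Since $\eta\to0$, we also have $\Psi(y,z-\eta b(y))\to\Psi(y,z)$ in $C^m$. Averaging of periodic functions then gives
$$\int_{\Omega_\varepsilon}|D^mZ_\varepsilon[a,\Psi]|^2\to\|a\|^2_{L^2(W)}\int_\Pi|D^m\Psi|^2 .$$

Because $\delta^{l-n}\varepsilon^n=\tau_{l-k+1}\,\eta^{k-1-n}\,\varepsilon^{m-1/2}$, the remaining part of $u_\varepsilon$ equals
$$-\sum_{l,n}\tau_{l-k+1}\,\eta^{k-1-n}\,Z_\varepsilon[a_l,\Psi_{l,n}].$$
By (4.1), the coefficient with $(l,n)=(j,k-1)$ tends to $\tau$, and all the others tend to $0$. The cross term with the first part tends to $0$, because the first part converges strongly and the supports of the $Z_\varepsilon$ shrink to $\Gamma$. Hence $u_\varepsilon\to u$ in $L^2$ and
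$$\lim Q_{\Omega_\varepsilon}(u_\varepsilon)\le Q_\Omega(u)+\tau^2(K_p+\vartheta)\|a_j\|^2_{L^2(W)}.$$
Since $a_j=\partial_t^ju(\cdot,0)$ and $\vartheta$ is arbitrary, (M2) holds. Lemma 1 completes the proof of Theorem A. ∎

## 5. Two dyadic constructions

From now on $j$ and $J$ denote dyadic indices.

### 5.1. Tools

For a function $v$ on $\mathbb R^d$ or $\mathbb R^N$, let $v=\sum_{j\ge0}v_j$ be a real Littlewood–Paley decomposition. Thus $\hat v_j$ is supported in $|\xi|\le2^{j+1}$, and $\sum_j4^{j\sigma}\|v_j\|_2^2\asymp\|v\|_{H^\sigma}^2$.

We use the following standard summation principle.

**(S)** Let $\sigma>0$, let $n>\sigma$ be an integer, and let $(c_j)\in\ell^2$. If $\|D^\beta F_j\|_2\le c_j2^{j(|\beta|-\sigma)}$ for $|\beta|\le n$, then $\sum_jF_j$ converges in $H^\sigma$, and the sum has norm at most $C\|c\|_{\ell^2}$.

Indeed, $2^{i\sigma}$ times the $L^2$ norm of the $i$-th Littlewood–Paley piece of $F_j$ is at most $Cc_j\min(2^{(i-j)\sigma},2^{(j-i)(n-\sigma)})$. Young's inequality for sequences gives (S).

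For a smooth function $F$ and a function $A\ge0$, write $F=\mathcal O_j(A)$ if
$$|D^\beta F|\le C_\beta\,2^{j|\beta|}A\quad\text{pointwise, for every }\beta,$$
with constants independent of $j$. By Leibniz's rule, $\mathcal O_j(A)\,\mathcal O_j(A')=\mathcal O_j(AA')$.

Suppose we are given functions $\mu_j\ge0$ on $\mathbb R^d$ with
$$\|\mu\|^2:=\sum_{j\ge0}4^{j(s-1)}\|\mu_j\|_2^2<\infty .$$
Let $\omega(y)=(1+|y|^2)^{-d}$. For a parameter $\gamma\in(0,1]$ define
$$M_j=2^{jd}\omega(2^j\cdot)*\mu_j,\qquad A_j=\sum_{i=0}^jM_i,\qquad G_j=\{A_j<\gamma\},\qquad\chi_j=\chi(A_j/\gamma).$$
We set $A_{-1}=0$, so that $G_{-1}=\mathbb R^d$ and $\chi_{-1}=1$. The sets $G_j$ decrease. The following properties hold, with constants independent of $\gamma$ and $\mu$.

**(P1)** We have $\sum_j4^{j(s-1)}\|M_j\|_2^2\le C\|\mu\|^2$ and $M_j=\mathcal O_j(M_j)$. Moreover $M_j(\bar x')\le CM_j(\bar x)$ if $|\bar x-\bar x'|\le2^{-j}$.

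This holds because $\omega\in L^1$, $|D^\beta\omega|\le C_\beta\omega$, and $\omega(y')\le C\omega(y)$ for $|y-y'|\le1$.

**(P2)** Let $F\in L^2(\mathbb R^d)$ or $F\in L^2(\mathbb R^N)$ have spectrum in $|\xi|\le2^{j+1}$, and suppose $|F|\le\mu_j(\bar x)$. Then $F=\mathcal O_j(M_j)$.

To see this, write $F$ as its convolution with a Schwartz reproducing kernel at scale $2^{-j}$, and differentiate the kernel.

**(P3)** We have
$$\chi_j=\mathcal O_j(\mathbf 1_{G_j}),\qquad\chi_j-\chi_{j-1}=\mathcal O_j(\gamma^{-1}M_j\mathbf 1_{G_{j-1}}),\qquad\sum_jM_j\mathbf 1_{G_j}\le\gamma .$$

For $\vartheta\in[0,1]$ the function $A=A_{j-1}+\vartheta M_j$ satisfies $A=\mathcal O_j(A)$. By the chain rule, $\chi(A/\gamma)$ and $\chi'(A/\gamma)$ are $\mathcal O_j(\mathbf 1_{\{A<\gamma\}})$. This gives the first claim. It also gives the second, because
$$\chi_j-\chi_{j-1}=\gamma^{-1}M_j\int_0^1\chi'\big((A_{j-1}+\vartheta M_j)/\gamma\big)\,d\vartheta .$$
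The third claim follows from the definition of $G_j$.

### 5.2. From a function to the boundary

**Proposition 5.** *Let $h$ be Lipschitz on $\mathbb R^d$, and let $B'\subset\mathbb R^d$ be open. Let $v\in H^{r+1}(\mathbb R^N)$ satisfy $v(\bar x,h(\bar x))=h(\bar x)$ for a.e. $\bar x\in B'$, in the sense of traces. Then there is a continuous $f\in H^s(\mathbb R^d)$ with*
$$\|f\|_{H^s}^2+\operatorname{cap}\{\bar x\in B':h\ne f\}\le C(N,r)\,\|v\|_{H^{r+1}}^2 .$$

*Proof.* **Truncation.** Take $\mu_j(\bar x)=2^j\sup_t|v_j(\bar x,t)|$. From
$$\sup_t|v_j(\bar x,t)|^2\le2\|v_j(\bar x,\cdot)\|_2\,\|\partial_tv_j(\bar x,\cdot)\|_2$$
we get $\|\mu_j\|_2\le C2^{3j/2}\|v_j\|_2$. Since $s+\frac12=r+1$, this gives $\|\mu\|\le C\|v\|_{H^{r+1}}$. By (P2) and (P3),
$$\chi_jv_j=\mathcal O_j(2^{-j}M_j\mathbf 1_{G_j}). \tag{5.1}$$

Put $v^J=\sum_{j=0}^J\chi_jv_j$ and $v^{-1}=0$. By (5.1) and the last part of (P3), $\nabla v^J=\mathcal O_J(\gamma)$, with constants independent of $\gamma$. Fix $\gamma$, depending only on $N$, so that $|\nabla v^J|\le\frac12$ for all $J$.

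**The level sets.** By the contraction principle and the implicit function theorem, there is a unique smooth function $f^J$ with
$$f^J(\bar x)=v^J(\bar x,f^J(\bar x)).$$
In particular $f^{-1}=0$. We have
$$\nabla f^J=\frac{\nabla_{\bar x}v^J}{1-\partial_tv^J}(\bar x,f^J).$$
Differentiating repeatedly gives $\nabla f^J=\mathcal O_J(1)$, by induction on the order of the derivative.

Subtracting the equations for $f^J$ and $f^{J-1}$ gives
$$f^J-f^{J-1}=\frac{(\chi_Jv_J)(\bar x,f^J)}{1-S_J},\qquad S_J=\int_0^1\partial_tv^{J-1}\big(\bar x,(1-\vartheta)f^{J-1}+\vartheta f^J\big)\,d\vartheta .$$
By the chain rule, substituting $t=\varphi(\bar x)$ with $\nabla\varphi=\mathcal O_J(1)$ preserves any bound $\mathcal O_J(A)$ in which $A$ depends only on $\bar x$. Hence $S_J=\mathcal O_J(1)$. Since $|S_J|\le\frac12$, (5.1) yields
$$f^J-f^{J-1}=\mathcal O_J(2^{-J}M_J\mathbf 1_{G_J}).$$
As $M_J<\gamma$ on $G_J$, the functions $f^J$ converge uniformly to a continuous function $f$. By (S) and (P1), $\|f\|_{H^s}\le C\|\mu\|$.

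**The exceptional set.** Let $U=(2/\gamma)\sum_jM_j$. Since $s-1>0$, (S) and (P1) give $\|U\|_{H^{s-1}}\le C\|\mu\|$.

At a point where $U(\bar x)<1$, all the $\chi_j(\bar x)$ equal $1$, and $\sum_jv_j(\bar x,h(\bar x))$ converges absolutely by (5.1). By continuity of the trace operator, this sum equals $h(\bar x)$ for a.e. such $\bar x\in B'$. At these points the bound $|\partial_tv^J|\le\frac12$ gives
$$|h-f^J|\le2\,|h-v^J(\bar x,h)|\to0 .$$
So $U\ge1$ a.e. on the open set $\{\bar x\in B':h\ne f\}$. ∎

### 5.3. From the boundary to a function

**Proposition 6.** *Let $h$ be $L$-Lipschitz on $\mathbb R^d$, with $|h|\le1$. Let $B'\subset\mathbb R^d$ be open, and let $\phi\in C_c^\infty(B'\times\mathbb R)$. Suppose that $f\in H^s(\mathbb R^d)$, $U\in H^{s-1}(\mathbb R^d)$, and $U\ge1$ a.e. on $\{\bar x\in B':h\ne f\}$.*

*Then there is $u\in H^m(\mathbb R^N)$, supported in $\operatorname{supp}\phi$, whose derivatives of order $<k$ have zero trace on the graph of $h$, and*
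$$\|u-t^k\phi\|_{H^m(\mathbb R^N)}\le C\big(\|f\|_{H^s}+\|U\|_{H^{s-1}}\big).$$
*The constant depends only on $N,m,k,L,B'$ and $\phi$.*

*Proof.* Let $f_i,U_i$ be the Littlewood–Paley pieces of $f$ and $U$. Put $f^j=\sum_{i=0}^jf_i$ and $f^{-1}=0$. Set
$$\nu_i=|U_i|+2^i|f_i|,\qquad\mu_j=\sum_{i\ge j}\nu_i .$$
Since $s-1>0$, Young's inequality for sequences gives $\|\mu\|\le C(\|f\|_{H^s}+\|U\|_{H^{s-1}})$. By (P2),
$$\nu_j\le CM_j,\qquad f_j=\mathcal O_j(2^{-j}M_j),\qquad\nabla f^j=\mathcal O_j(A_j). \tag{5.2}$$

**Step 1.** Let $S\subset B'$ be the projection of $\operatorname{supp}\phi$ to $\mathbb R^d$. We claim that, for a suitable $\gamma$,
$$|h-f^j|\le C2^{-j}\quad\text{on }S\cap G_j,\qquad j\ge-1 . \tag{5.3}$$
For $j=-1$ this follows from $|h|\le1$.

Let $j\ge0$ and $\bar x\in S\cap G_j$. Put $\rho=\min(1,\operatorname{dist}(S,\partial B'))$, and let $D\subset B'$ be the open ball with centre $\bar x$ and radius $\rho2^{-j}$. By (5.2) and (P1), both $\sum_{i<j}\nu_i$ and $|\nabla f^j|$ are at most $CA_j(\bar x)$ on $D$. By the definition of $M_j$, the mean of $\mu_j$ over $D$ is at most $C\rho^{-d}M_j(\bar x)$.

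So the mean of $\sum_{i\ge0}\nu_i$ over $D$ is at most $C\rho^{-d}\gamma$. Fix $\gamma$ so that this is less than $1$. Then $\sum_i\nu_i<1$ on a subset of $D$ of positive measure. At almost every point $\bar x'$ of this subset,
$$|U(\bar x')|<1,\qquad h(\bar x')=f(\bar x'),\qquad|f(\bar x')-f^j(\bar x')|\le2^{-j}.$$
The function $h-f^j$ has Lipschitz constant at most $L+C$ on $D$, and (5.3) follows.

**Step 2.** Mollify, at scale $2^{-j}$, the indicator function of the $2^{1-j}$-neighbourhood of the graph of $h$. This gives $\theta_j=\mathcal O_j(1)$, equal to $1$ near the graph and supported in
$$\Sigma_j=\{|t-h(\bar x)|\le C2^{-j}\}.$$
Put $\Phi_j=\chi_j\,(t-f^j)^k$, so that $\Phi_{-1}=t^k$. Define
$$u=t^k\phi+\sum_{j\ge0}F_j,\qquad F_j=\phi\,\theta_j\,(\Phi_j-\Phi_{j-1}).$$
We have
$$\Phi_j-\Phi_{j-1}=(\chi_j-\chi_{j-1})(t-f^{j-1})^k-\chi_jf_j\sum_{i=0}^{k-1}(t-f^j)^i(t-f^{j-1})^{k-1-i}.$$

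By (5.2) and (5.3), $t-f^{j-1}=\mathcal O_j(2^{-j})$ at the points of $\Sigma_j$ lying over $S\cap G_{j-1}$. Likewise $t-f^j=\mathcal O_j(2^{-j})$ at the points of $\Sigma_j$ lying over $S\cap G_j$. Together with (P3) and (5.2), this gives
$$F_j=\mathcal O_j(2^{-jk}M_j\mathbf 1_{\Sigma_j}).$$
The vertical sections of $\Sigma_j$ have length $C2^{-j}$, and $s-1=m-k-\frac12$. Therefore
$$\|D^\beta F_j\|_{L^2(\mathbb R^N)}\le C_\beta\,2^{j(|\beta|-m)}\cdot2^{j(s-1)}\|M_j\|_{L^2(\mathbb R^d)} .$$
By (S) and (P1), the series converges in $H^m(\mathbb R^N)$ and satisfies the stated estimate.

**Step 3.** Near the graph of $h$, the partial sum $t^k\phi+\sum_{j\le J}F_j$ equals $\phi\Phi_J$. By (5.2), (5.3) and (P3), $\phi\Phi_J=\mathcal O_J(2^{-Jk})$ at the points of the graph. So its derivatives of order $<k$ are $O(2^{-J})$ there. Letting $J\to\infty$ shows that the corresponding traces of $u$ vanish. ∎

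## 6. Proof of Theorem B

By (L), the set $\Omega_n\triangle\Omega$ lies within distance $o(1)$ of $\partial\Omega$. So for large $n$ the sets $\Omega_n$ are uniformly Lipschitz, and the facts of Section 2 hold with uniform constants.

In each chart, extend $g$ to a function in $C_c^m(\mathbb R^d)$. Extend $h_n$ to $\mathbb R^d$ with the same supremum norm and Lipschitz constant. The map
$$\Lambda(\bar x,t)=(\bar x,t-g(\bar x))$$
preserves $H^l(\mathbb R^N)$ for $l\le m$. Within the chart it sends $\partial\Omega$ to $\{t=0\}$ and $\partial\Omega_n$ to the graph of $h_n$.

Write $\mathcal J_Gu=\mathbf 1_G\,(u,D^mu)$. Then $Q_G(u)$ is the squared norm of $\mathcal J_Gu$ for a fixed Hilbert norm equivalent to that of $L^2(\mathbb R^N)$.

**(M1) always holds.** Let $u_n\in V(\Omega_n)$ have bounded energy. Then $u_n$ is bounded in $H^m(\Omega_n)$, and its zero extension is bounded in $H^k(\mathbb R^N)$. Along a subsequence, $u_n\to u$ in $L^2(\mathbb R^N)$ and weakly in $H^m(\Omega')$ for each $\Omega'\Subset\Omega$, with bounds independent of $\Omega'$. The limit lies in $H^k(\mathbb R^N)$ and vanishes outside $\overline\Omega$. Hence
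$$u\in V(\Omega),\qquad\mathcal J_{\Omega_n}u_n\rightharpoonup\mathcal J_\Omega u,\qquad Q_\Omega(u)\le\liminf Q_{\Omega_n}(u_n). \tag{6.1}$$

**(iii) ⇒ (ii).** By Lemma 1 it remains to check (M2). We show that the following functions are dense in $V(\Omega)$: the restrictions to $\Omega$ of limits in $H^m(\mathbb R^N)$ of sequences $u_n$ with $u_n|_{\Omega_n}\in V(\Omega_n)$. These functions form a linear space. Along such a sequence the energies converge, because $|\Omega_n\triangle\Omega|\to0$.

Functions with compact support in $\Omega$ belong to this space. By a partition of unity, it remains to approximate a function $u\in V(\Omega)$ whose support is a compact subset of a chart $Z$. After the change of variables $\Lambda$, we have $u\in H^m\cap H^k_0(\{t<0\})$.

Such a function is an $H^m$-limit of functions $t^k\phi$ with $\phi\in C_c^\infty(\Lambda(Z))$. Indeed, after mollifying in $\bar x$ we may assume that the traces $a_l=\partial_t^lu(\cdot,0)$ are smooth. Then $u-\chi(t)\sum_{l=k}^{m-1}a_lt^l/l!$ lies in $H_0^m(\{t<0\})$. It is thus a limit of test functions on the open half-space, and these are also of the form $t^k\phi$. Finally, multiply the approximants by a fixed cut-off in $C_c^\infty(\Lambda(Z))$ equal to $1$ on $\operatorname{supp}u$.

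Given such a $\phi$, choose $B'\Subset B$ with $\operatorname{supp}\phi\subset B'\times\mathbb R$. By (iii) there are $f_n\to0$ in $H^s$ and $U^{(n)}\to0$ in $H^{s-1}$, with $U^{(n)}\ge1$ a.e. on $\{\bar x\in B':h_n\ne f_n\}$. Proposition 6 gives functions $u_n\to t^k\phi$ in $H^m(\mathbb R^N)$ such that $(u_n\circ\Lambda)|_{\Omega_n}\in V(\Omega_n)$. This proves (M2).

**(ii) ⇒ (i).** This follows from the min–max principle for compact self-adjoint operators.

**(i) ⇒ (iii).** Fix a chart and $B'\Subset B$. Condition (iii) says that the numbers
$$\inf\big\{\|f\|_{H^s}^2+\operatorname{cap}\{\bar x\in B':h_n\ne f\}:\ f\in H^s(\mathbb R^d)\text{ continuous}\big\}$$
tend to zero. It therefore suffices to prove this along a subsequence of any given subsequence.

Let $(\varphi_{i,n})_i$ be orthonormal eigenfunctions on $\Omega_n$. By (6.1) and a diagonal argument, we may assume that $\varphi_{i,n}\to\varphi_i$ in $L^2$ for all $i$. The $\varphi_i\in V(\Omega)$ are orthonormal, and (i) gives $Q_\Omega(\varphi_i)\le\lambda_i(\Omega)$.

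By induction on $i$ and the variational characterization of eigenvalues, $\varphi_i$ is an eigenfunction with eigenvalue $\lambda_i(\Omega)$. So the $\varphi_i$ span a dense subspace of $V(\Omega)$. Also $Q_{\Omega_n}(\varphi_{i,n})\to Q_\Omega(\varphi_i)$, so the weak convergence $\mathcal J_{\Omega_n}\varphi_{i,n}\rightharpoonup\mathcal J_\Omega\varphi_i$ is strong. By linearity and density,
$$\operatorname{dist}_{L^2}\big(\mathcal J_\Omega u,\ \mathcal J_{\Omega_n}V(\Omega_n)\big)\to0\qquad\text{for every }u\in V(\Omega). \tag{6.2}$$

Choose $\zeta\in C_c^\infty(Z)$ equal to $1$ near the graph of $g$ over $\overline{B'}$, and put
$$u=\zeta\,(t-g(\bar x))^k/k!\,.$$
Then $u\in H^m(\mathbb R^N)$ and $u|_\Omega\in V(\Omega)$. By (6.2) and $|\Omega_n\triangle\Omega|\to0$, there are $u_n\in V(\Omega_n)$ with $\mathcal J_{\Omega_n}(u-u_n)\to0$. Hence $\|u-u_n\|_{H^m(\Omega_n)}\to0$.

Extend $u-u_n$ from $\Omega_n$ to a function $w_n$, with $w_n\to0$ in $H^m(\mathbb R^N)$. Put
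$$v_n=(\partial_t^{k-1}w_n)\circ\Lambda^{-1}.$$
Then $v_n\to0$ in $H^{r+1}(\mathbb R^N)$. For large $n$, on the graph of $g+h_n$ over $B'$ we have $\partial_t^{k-1}u_n=0$ and $\partial_t^{k-1}u=t-g=h_n$. Thus
$$v_n(\bar x,h_n(\bar x))=h_n(\bar x)\quad\text{for a.e. }\bar x\in B',$$
and Proposition 5 gives (iii).

**The case $2(m-k)>N$.** Here $s-1>d/2$, so $H^{s-1}(\mathbb R^d)$ embeds in the bounded continuous functions. Every non-empty open set therefore has capacity at least a fixed positive constant. So the exceptional sets in (iii) are empty for large $n$, and (iii) reduces to $h_n\to0$ in $H^s(B')$, understood as the space of restrictions of $H^s(\mathbb R^d)$. ∎
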